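\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fvp}{f^{\mathrm{VP}}}
\newcommand{\fvm}{f^{\mathrm{VM}}}
\newcommand{\rvp}{\rho^{\mathrm{VP}}}
\newcommand{\rvm}{\rho^{\mathrm{VM}}}
\newcommand{\jvm}{j^{\mathrm{VM}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the non-relativistic limit]{A short proof of the non-relativistic limit of the Vlasov-Maxwell system under macroscopic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brigouleix and Han-Kwan proved that measure-valued solutions of the Vlasov-Maxwell system converge to a solution of the Vlasov-Poisson system as the speed of light tends to infinity, provided that the density, one velocity moment and the fields obey suitable bounds. We give a short proof of their theorem, on the whole space and on the torus at once. The momentum equation is integrated along a trajectory before any norm is taken, which turns the transverse electric field into a small remainder. An elementary bound on the Coulomb kernel and the linear Gr\"onwall lemma then conclude. The argument needs no uniform bound on the electric field, and gives a rate whose exponent does not deteriorate in time.
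\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Poisson and Vlasov-Maxwell systems}
We compare two kinetic descriptions of a collisionless plasma. In both, the unknown $f(t)$ is a probability measure in the position $x\in\Omega$ and the momentum $\xi\in\R^3$, where $\Omega$ is $\R^3$ or $\T^3=\R^3/\Z^3$. Its spatial density is $\rho=\int f(t,x,d\xi)$. The torus carries a neutralizing background, so we put $\lambda_{\T^3}=1$ and $\lambda_{\R^3}=0$. We write $\langle g\rangle$ for the spatial mean of $g$ on $\T^3$, and agree that $\langle g\rangle=0$ on $\R^3$.

Let $K$ be the Coulomb kernel of $\Omega$, so that $K*\rho=-\nabla\phi$ with $-\Delta\phi=\rho-\lambda_\Omega$. The Vlasov-Poisson system is
\begin{equation}\label{vp}\tag{VP}
\partial_t\fvp+\xi\cdot\nabla_x\fvp+(K*\rvp)\cdot\nabla_\xi\fvp=0 .
\end{equation}
Let $\eps\in(0,1]$ be the inverse of the speed of light, and set
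\[
v(\xi)=\frac{\xi}{\sqrt{1+\eps^2|\xi|^2}},\qquad \jvm=\int_{\R^3}v(\xi)\,\fvm(t,x,d\xi).
\]
The relativistic Vlasov-Maxwell system is\footnote{The factor $\eps$ in front of $\jvm$ is missing where Amp\`ere's law is displayed in the arXiv version of \cite{BHK}. This is a misprint: the factor is needed for the conservation of charge, and it is present in the potential formulation with which that paper works.}
\begin{equation}\label{vm}\tag{VM}
\left\{
\begin{aligned}
&\partial_t\fvm+v(\xi)\cdot\nabla_x\fvm+\big(E+\eps v(\xi)\times B\big)\cdot\nabla_\xi\fvm=0,\\
&\eps\partial_tE=\nabla\times B-\eps\jvm,\qquad \nabla\cdot E=\rvm-\lambda_\Omega,\\
&\eps\partial_tB=-\nabla\times E,\qquad \nabla\cdot B=0 .
\end{aligned}
\right.
\end{equation}
The dependence of $(\fvm,E,B)$ on $\eps$ is usually left implicit.

\subsection{The non-relativistic limit}
For classical solutions, the convergence of \eqref{vm} to \eqref{vp} as $\eps\to0$ goes back to Asano and Ukai \cite{AU}, Degond \cite{Deg} and Schaeffer \cite{Sch}. Brigouleix and Han-Kwan \cite{BHK} established it for measure-valued solutions, under bounds on macroscopic quantities only, and with fields that may grow as $\eps\to0$. We know of no other proof of their theorem.

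The main obstacle is the transverse electric field $-\eps\partial_tA$, where $A$ is the vector potential. This field is not small, and one can only exploit the fact that it is a time derivative. In \cite{BHK}, Loeper's quadratic functional \cite{Loe} is differentiated, and the term containing $\eps\partial_tA$ is integrated by parts in time. The derivative then falls on the difference of the two momenta. This brings back all the forces, including $\eps\partial_tA$ itself, and they must be estimated a second time.

Our idea is to integrate the equation for the momentum first, and to take a norm afterwards. Then $\eps\partial_tA$ is not multiplied by anything, and it disappears by the chain rule. What remains is a small perturbation of the characteristics of \eqref{vp}.

\subsection{Main results}
Let $\mathcal P_2$ be the set of probability measures on $\Omega\times\R^3$ with finite second moment.

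\begin{Def}\label{def-weak}
Let $f^0\in\mathcal P_2$ and $T>0$. A weak solution of \eqref{vp} is a weak-$*$ continuous curve $f:[0,T]\to\mathcal P_2$, with $f(0)=f^0$ and $\rho\in L^\infty((0,T)\times\Omega)$, such that
\begin{equation}\label{continuity}
\partial_tf+\nabla_{x,\xi}\cdot(bf)=0
\end{equation}
in the sense of distributions, for $b=(\xi,K*\rho)$.

A weak solution of \eqref{vm} is defined in the same way with $b=(v,E+\eps v\times B)$, where $E,B\in L^\infty(0,T;L^2(\Omega))$ are distributional solutions of the Maxwell equations with initial data $(E^0,B^0)$.
\end{Def}

\begin{Def}\label{def-norm}
The data $(f^0,E^0,B^0)$ are normalized if they satisfy the two divergence constraints in \eqref{vm} and if, in the case $\Omega=\T^3$,
\[
\int_{\T^3\times\R^3}\xi\,f^0(dx,d\xi)=0,\qquad \langle E^0\rangle=0 .
\]
\end{Def}

We prove the following estimate in the quadratic Wasserstein distance $W_2$.

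\begin{Thm}\label{thm-main}
Let $C_0\ge1$, $\alpha\in[0,2]$ and $\beta,\gamma\ge0$ be such that
\[
\sigma:=\frac{\alpha-\beta}{2}-\gamma>0 .
\]
Let $\eps\in(0,1]$, and let $(f^0,E^0,B^0)$ be normalized data. Let $\fvp$ and $(\fvm,E,B)$ be weak solutions of \eqref{vp} and \eqref{vm} on $[0,T]$ issued from these data. Assume that, for almost every $t$,
\begin{gather}
\|\rvp(t)\|_{L^\infty}\le C_0,\qquad \int_{\Omega\times\R^3}|\xi|^4\fvp(t,dx,d\xi)\le C_0,\label{hyp-vp}\\
\|\rvm(t)\|_{L^\infty}\le C_0,\qquad \|m_\alpha(t)\|_{L^\infty}\le C_0\eps^{-\beta},\qquad \|B(t)\|_{L^2}\le C_0\eps^{-\gamma},\label{hyp-vm}
\end{gather}
where $m_\alpha=\int|v(\xi)|^\alpha\fvm(t,x,d\xi)$. Then there is a constant $C$, depending only on $C_0$, such that for all $t\in[0,T]$,
\begin{equation}\label{rate}
W_2\big(\fvp(t),\fvm(t)\big)\le\eps^\sigma\exp\Big(C(1+t)\sqrt{1+|\log\eps|}\Big).
\end{equation}
\end{Thm}

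The main theorem of \cite{BHK} (Theorem 1.7 of the arXiv version) is a direct consequence.

\begin{Cor}[Brigouleix and Han-Kwan]\label{cor-bhk}
Let $T>0$, and let $(\alpha,\beta,\gamma_1,\gamma_2)\in[0,1)^4$ satisfy
\[
\kappa:=\min\big(\alpha-(\beta+2\gamma_2),\,1-(\gamma_1+\gamma_2)\big)>0 .
\]
Let $\fvp$ and $(\fvm_\eps,E_\eps,B_\eps)$ be weak solutions on $[0,T]$ with normalized data $(f^0,E^0_\eps,B^0_\eps)$. Assume that, for a constant $C_0$ independent of $\eps$, the bounds \eqref{hyp-vp} and \eqref{hyp-vm} hold with $\gamma=\gamma_2$, and that the transverse field $\eps\partial_tA_\eps=K*\rvm_\eps-E_\eps$ satisfies
\begin{equation}\label{hyp-E}
\|\eps\partial_tA_\eps\|_{L^\infty(0,T;L^2)}\le C_0\eps^{-\gamma_1}.
\end{equation}
Then there are $\eps_0>0$ and $C>0$ such that, for all $\eps\in(0,\eps_0]$ and $t\in[0,T]$,
\begin{equation}\label{rate-bhk}
W_2\big(\fvp(t),\fvm_\eps(t)\big)\le\big(C(1+T)^2\eps^\kappa\big)^{\exp(-C(1+T)^2)} .
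\end{equation}
One can take $C=1$, and $\eps_0$ depending only on $C_0$, $\kappa$ and $T$.
\end{Cor}

\begin{Rmk}
All solutions considered in the theorem of \cite{BHK} satisfy Definition~\ref{def-weak}. Indeed $K*\rvm\in L^\infty(0,T;L^2)$ (see Section~\ref{sec-coulomb}), so that \eqref{hyp-E} gives $E\in L^\infty(0,T;L^2)$. The fields in \cite{BHK} are in addition bounded, continuous and locally of bounded variation in $x$. We do not use these properties.
\end{Rmk}

The proof follows two particles issued from the same random point, one for each system. If $d(t)$ and $u(t)$ measure in mean square the gaps between their positions and between their momenta, we show that
\[
d(t)\le Ct\eps+\int_0^tu(s)\,ds,\qquad u(t)\le C(1+t)\eps^\sigma+C(1+|\log\eps|)\int_0^td(s)\,ds .
\]
These inequalities are linear, and \eqref{rate} follows from Gr\"onwall's lemma.

\subsection{Comments on Theorem~\ref{thm-main}}
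We add three comments.

\medskip
\noindent{\bf 1.} The only results used without proof are the superposition principle for the continuity equation, the Sobolev inequality, Gr\"onwall's lemma and the smoothness of solutions to Poisson's equation with smooth source. We do not need Loeper's inequality between the $H^{-1}$ norm and $W_2$, which rests on optimal transport maps. Nor do we need the theory of flows of $BV$ vector fields \cite{Amb}, or Osgood's lemma. All three are used in \cite{BHK}.

\medskip
\noindent{\bf 2.} The size of $E$ plays no role, so the exponent $\gamma_1$ is superfluous. Moreover the right-hand side of \eqref{rate} is $\eps^{\sigma-o(1)}$ on every fixed time interval. The possibility of improving the rate \eqref{rate-bhk} was raised in \cite[Section 1.4]{BHK}.

\medskip
\noindent{\bf 3.} Here is an explicit example on $\T^3$. Take $f^0=dx\otimes\frac12(\delta_p+\delta_{-p})$ with $p=(2,0,0)$, $E^0=0$ and $B^0=(0,0,\eps^{-\gamma})$, where $0\le\gamma<1$. Then $\fvp$ is stationary. A solution of \eqref{vm} is obtained by keeping the fields constant and rotating $p$ about $B^0$ at the angular speed $\theta=\eps^{1-\gamma}(1+4\eps^2)^{-1/2}$. The bounds \eqref{hyp-vp} and \eqref{hyp-vm} hold for all times with $C_0=16$ and $\beta=0$, and
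\[
W_2\big(\fvp(t),\fvm(t)\big)=4\sin(\theta t/2)\qquad\text{for }0\le\theta t\le\pi/2 .
\]
Hence $\sigma$ cannot be increased when $\alpha=2$ and $\beta=0$. The example with $\gamma=0$ also shows that $\eps_0$ has to depend on $T$ in Corollary~\ref{cor-bhk}: the distance reaches $2\sqrt2$, while the right-hand side of \eqref{rate-bhk} is at most $\sup_{y>0}y^{\exp(-y)}<2$.

\subsection{Stability estimates for Vlasov equations: a short review}
Each ingredient of the proof has a precedent, and our contribution is to combine them so that most of the estimates of \cite{BHK} become unnecessary.

\medskip
\noindent{\bf Vlasov-Poisson.} The comparison of coupled trajectories is due to Dobrushin \cite{Dob}, and to Loeper \cite{Loe} for the Coulomb force with bounded densities. Lemma~\ref{lem-coulomb} below is a variant of an estimate of Carrillo, Choi and Salem \cite[Proposition 3.1]{CCS}, and its proof follows their idea. The weight $\sqrt{|\log\eps|}$ on positions, which reflects the second-order nature of Newton's equations, comes from Lazarovici and Pickl \cite{LP} and Lazarovici \cite{Laz}; it is also used in \cite{CCS}. The same structure is exploited by Holding and Miot \cite{HM} and by Iacobelli \cite{Iac}.

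\medskip
\noindent{\bf Vlasov-Maxwell.} Lemma~\ref{lem-impulse} amounts to working with the canonical momentum $\xi+\eps A$ of classical electrodynamics. Sospedra-Alfonso and Agueh \cite{SA} combined this variable with Loeper's method to prove uniqueness for the Vlasov-Darwin system. The chain rule for $A$ along trajectories, the way $m_\alpha$ is used, and the appeal to conservation of momentum on the torus are all taken from \cite[Section 3]{BHK}.

\subsection{Organization of the paper}
Section~\ref{sec-prelim} states the superposition principle and proves the estimate on the Coulomb force. Section~\ref{sec-proof} contains the proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-bhk}. From now on, constants denoted by $C$ depend only on $C_0$.

\section{Notations and two classical tools}\label{sec-prelim}

On $\T^3$, $|x|$ denotes the distance from $x$ to $0$. For a random variable $U$ on a probability space $(S,\PP)$, we write $\EE U$ for its expectation and $\|U\|=(\EE|U|^2)^{1/2}$. By definition, $W_2(\mu,\nu)$ is the infimum of $\|U-V\|$ over all pairs of random variables with laws $\mu$ and $\nu$.

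\subsection{The superposition principle}
We use the following form of \cite[Theorem 8.2.1]{AGS}. It requires no regularity of the vector field.

\begin{Thm}\label{thm-sup}
Let $(\mu_t)_{t\in[0,T]}$ be a weak-$*$ continuous curve of probability measures on $\R^n$. Assume that $\partial_t\mu+\nabla\cdot(b\mu)=0$ in the sense of distributions, where $b$ is a Borel vector field with $\int_0^T\!\int|b|^2\,d\mu_t\,dt<\infty$. Then there is a random absolutely continuous curve $(U_t)_{t\in[0,T]}$ such that $U_t$ has law $\mu_t$ for every $t$ and, almost surely, $\dot U_t=b(t,U_t)$ for almost every $t$.
\end{Thm}

The same holds on $\T^3\times\R^3$. To see this, embed this space in $\R^9$ as the product of three circles and $\R^3$, and push $\mu$ and $b$ forward. Almost surely, the resulting curve lies in the image at all rational times, hence at all times because the image is closed. It can therefore be pulled back.

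\subsection{The Coulomb force}\label{sec-coulomb}
On $\R^3$ we have $K(x)=x/(4\pi|x|^3)$. On $\T^3$ we have $K=-\nabla\Gamma$, where $-\Delta\Gamma=\delta_0-1$. The function $\Gamma$ is even and smooth away from $0$, and $\Gamma-(4\pi|x|)^{-1}$ is smooth near $0$ since its Laplacian is constant there. In both cases, therefore,
\begin{equation}\label{kernel}
K(-x)=-K(x),\qquad |K(x)|\le C|x|^{-2},\qquad |\nabla K(x)|\le C|x|^{-3}.
\end{equation}
Splitting $K$ at $|x|=1$, we see that $\|K*\rho\|_{L^2\cap L^\infty}\le C$ for every probability density $\rho\le C_0$.

\begin{Lem}\label{lem-coulomb}
Let $X_1,X_2$ be random points of $\Omega$ with densities $\rho_1,\rho_2\le C_0$. For every $r\in(0,1]$,
\[
\big\|(K*\rho_1)(X_1)-(K*\rho_2)(X_2)\big\|\le Cr+C(1+|\log r|)\,\|X_1-X_2\| .
\]
\end{Lem}

\begin{proof}
Let $y,z\in\Omega$ with $0<|y|\le|z|$. Then
\[
|K(y)-K(z)|\le C|y|^{-2}\qquad\text{and}\qquad |K(y)-K(z)|\le C|y|^{-3}|y-z| .
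\]
The first bound is clear from \eqref{kernel}, and it implies the second if $|y-z|\ge|y|/2$. Otherwise, the shortest segment from $y$ to $z$ stays at distance at least $|y|/2$ from $0$, and the mean value theorem applies. Put $h(x)=|x|^{-2}\mathbf 1_{|x|\le r}$ and $g(x)=|x|^{-3}\mathbf 1_{|x|>r}$. Using the first bound if $|y|\le r$ and the second if not, we get, for all $y,z\ne0$,
\begin{equation}\label{twopoint}
|K(y)-K(z)|\le C\big(h(y)+h(z)\big)+C\big(g(y)+g(z)\big)|y-z| .
\end{equation}
In polar coordinates, $h*\rho_i\le4\pi C_0r$ and $g*\rho_i\le L:=1+4\pi C_0|\log r|$.

For $\omega,\omega'\in S$, set $D(\omega)=|X_1(\omega)-X_2(\omega)|$ and
\[
G(\omega,\omega')=g\big(X_1(\omega)-X_1(\omega')\big)+g\big(X_2(\omega)-X_2(\omega')\big).
\]
The kernel $G$ is symmetric, and $\int G(\omega,\omega')\,\PP(d\omega')\le2L$. Apply \eqref{twopoint} to $y=X_1(\omega)-X_1(\omega')$ and $z=X_2(\omega)-X_2(\omega')$, for which $|y-z|\le D(\omega)+D(\omega')$. Integrating in $\omega'$ gives
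\[
\big|(K*\rho_1)(X_1)-(K*\rho_2)(X_2)\big|(\omega)\le Cr+CL\,D(\omega)+C\int G(\omega,\omega')D(\omega')\,\PP(d\omega').
\]
By the Cauchy-Schwarz inequality, the square of the last integral is at most $2L\int G(\omega,\omega')D(\omega')^2\,\PP(d\omega')$. By the symmetry of $G$, the expectation of this quantity is at most $4L^2\|D\|^2$. The lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We shall use that $\sigma\le1-\gamma\le1$, and that
\begin{equation}\label{velocity}
\eps|v(\xi)|\le1,\qquad |v(\xi)-v(\xi')|\le|\xi-\xi'|,\qquad |v(\xi)-\xi|\le\eps|\xi|^2 .
\end{equation}
Indeed, with $q=\sqrt{1+\eps^2|\xi|^2}$, the symmetric matrix $\nabla v$ has eigenvalues $q^{-1},q^{-1},q^{-3}$, and $1-q^{-1}\le q-1\le\eps|\xi|$. Note also that, by weak-$*$ continuity, the bounds on $\rvp(t)$ and $\rvm(t)$ hold for every $t\in[0,T]$.

\subsection{Lagrangian formulation}
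Theorem~\ref{thm-sup} applies to \eqref{continuity} for both systems. For \eqref{vp}, $|b|\le|\xi|+C$ and \eqref{hyp-vp} holds. For \eqref{vm}, $|b|\le\eps^{-1}+|E|+|B|$ and $\rvm$ is bounded. We obtain random curves $(X_t,\Xi_t)$ and $(\bar X_t,\bar\Xi_t)$, with laws $\fvm(t)$ and $\fvp(t)$ at time $t$, which solve
\begin{align}
\dot X_t&=v(\Xi_t),& \dot\Xi_t&=E(t,X_t)+\eps v(\Xi_t)\times B(t,X_t),\label{char-vm}\\
\dot{\bar X}_t&=\bar\Xi_t,& \dot{\bar\Xi}_t&=(K*\rvp)(t,\bar X_t).\label{char-vp}
\end{align}
Both have initial law $f^0$, so we can arrange that $(X_0,\Xi_0)=(\bar X_0,\bar\Xi_0)$: draw this point with law $f^0$, and then draw each curve from its conditional law given the initial point. Define
\[
Z_t=\int_0^t\big(v(\Xi_s)-\bar\Xi_s\big)\,ds,\qquad d(t)=\|Z_t\|,\qquad u(t)=\|\Xi_t-\bar\Xi_t\| .
\]
The functions $d$ and $u$ are continuous, because the right-hand sides of \eqref{char-vm} and \eqref{char-vp} belong to $L^2(dt\otimes\PP)$. Since $X_t-\bar X_t=Z_t$ (modulo $\Z^3$ on the torus),
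\begin{equation}\label{W2}
\|X_t-\bar X_t\|\le d(t),\qquad W_2\big(\fvp(t),\fvm(t)\big)\le d(t)+u(t).
\end{equation}

The assumptions on $\rvm$ and $m_\alpha$ control the value of a function $F$ on $\Omega$ along the trajectory:
\begin{align}
\|F(X_t)\|&\le C\|F\|_{L^p}\qquad\text{for }p\in\{2,6\}\text{ and every }t,\label{transfer1}\\
\big\|\eps|v(\Xi_t)|\,F(X_t)\big\|&\le C\eps^{(\alpha-\beta)/2}\|F\|_{L^2}\qquad\text{for almost every }t.\label{transfer2}
\end{align}
The first bound holds because $\|F(X_t)\|^p\le\EE|F(X_t)|^p\le C_0\|F\|_{L^p}^p$. For the second, $|\eps v|^2\le|\eps v|^\alpha$, so the square of the left-hand side is at most $\eps^\alpha\int m_\alpha|F|^2\,dx$.

\subsection{Estimate on the transverse and magnetic forces}
The next lemma is the heart of the proof. It says that these two forces transfer little momentum to a particle.

\begin{Lem}\label{lem-impulse}
For every $t\in[0,T]$, the remainder
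\[
R_t:=\Xi_t-\Xi_0-\int_0^t\big((K*\rvm)(s,X_s)+\langle E(s)\rangle\big)\,ds
\]
satisfies $\|R_t\|\le C(1+t)\eps^\sigma$.
\end{Lem}

\begin{proof}
Let $A=\nabla\times(-\Delta)^{-1}B$, defined as a Fourier multiplier, with zero mean on the torus. The Plancherel and Sobolev inequalities give
\begin{equation}\label{bound-A}
\|A(t)\|_{L^6}+\|\nabla A(t)\|_{L^2}\le C\eps^{-\gamma}.
\end{equation}
Apply the same multiplier to $\eps\partial_tB=-\nabla\times E$. Since $\nabla\times\nabla\times{}=-\Delta+\nabla\nabla\cdot{}$ and $\nabla\cdot E=\rvm-\lambda_\Omega$, we find
\begin{equation}\label{split-E}
-\eps\partial_tA=E-\langle E\rangle-K*\rvm .
\end{equation}
In particular $\partial_tA\in L^\infty(0,T;L^2)$. We choose the representative of $A$ for which $t\mapsto A(t)-A(0)$ is Lipschitz with values in $L^2$. Then \eqref{bound-A} holds for every $t$, by weak lower semicontinuity.

For each $t$, the chain rule
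\begin{equation}\label{chain}
A(t,X_t)-A(0,X_0)=\int_0^t\big(\partial_tA+(v(\Xi_s)\cdot\nabla)A\big)(s,X_s)\,ds
\end{equation}
holds almost surely. Indeed, extend $A$ to be constant in time for $t\le0$ and for $t\ge T$, and mollify it in $(t,x)$ at scale $1/n$. The smooth functions $A_n$ so obtained satisfy \eqref{chain}. We have $\nabla_{t,x}A_n\to\nabla_{t,x}A$ in $L^2((0,T)\times\Omega)$, and
\[
\sup_t\|A_n(t)-A(t)\|_{L^2}\le\frac Cn\|\nabla_{t,x}A\|_{L^\infty(0,T;L^2)}\longrightarrow0 .
\]
By \eqref{transfer1} and $|v|\le\eps^{-1}$, each term of \eqref{chain} passes to the limit in $L^2(\PP)$, with $\eps$ fixed.

Combining \eqref{char-vm}, \eqref{split-E} and \eqref{chain}, we obtain
\[
R_t=\eps A(0,X_0)-\eps A(t,X_t)+\int_0^t\big((\eps v(\Xi_s)\cdot\nabla)A+\eps v(\Xi_s)\times B\big)(s,X_s)\,ds .
\]
We bound the first two terms by \eqref{transfer1} with $p=6$, and the integrand by \eqref{transfer2}. In view of \eqref{bound-A} and \eqref{hyp-vm}, this gives
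\[
\|R_t\|\le C\eps^{1-\gamma}+Ct\,\eps^{(\alpha-\beta)/2-\gamma}\le C(1+t)\eps^\sigma .\qedhere
\]
\end{proof}

\subsection{Estimate on the mean electric field}

\begin{Lem}\label{lem-mean}
For almost every $t$, $|\langle E(t)\rangle|\le d(t)$.
\end{Lem}

\begin{proof}
Only the case of the torus needs an argument. Since $K$ is odd,
\[
\EE\,(K*\rvp)(t,\bar X_t)=\iint K(x-y)\,\rvp(t,x)\,\rvp(t,y)\,dx\,dy=0 .
\]
Hence $\EE\,\bar\Xi_t=\EE\,\bar\Xi_0=0$, by \eqref{char-vp} and Definition~\ref{def-norm}. Averaging Amp\`ere's law over $\T^3$ and using $\langle E^0\rangle=0$, we get
\[
\langle E(t)\rangle=-\int_0^t\langle\jvm(s)\rangle\,ds=-\int_0^t\EE\,v(\Xi_s)\,ds=-\EE Z_t ,
\]
and $|\EE Z_t|\le\|Z_t\|$.
\end{proof}

\subsection{Final estimate}
Set $\ell=1+|\log\eps|$. By \eqref{velocity}, $|v(\Xi_s)-\bar\Xi_s|\le|\Xi_s-\bar\Xi_s|+\eps|\bar\Xi_s|^2$. The bound on the fourth moment in \eqref{hyp-vp} thus gives
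\begin{equation}\label{ineq-d}
d(t)\le Ct\eps+\int_0^tu(s)\,ds .
\end{equation}
Next, by \eqref{char-vp} and the definition of $R_t$,
\[
\Xi_t-\bar\Xi_t=R_t+\int_0^t\Big((K*\rvm)(s,X_s)-(K*\rvp)(s,\bar X_s)+\langle E(s)\rangle\Big)\,ds .
\]
We apply Lemma~\ref{lem-impulse}, Lemma~\ref{lem-coulomb} with $r=\eps$, and Lemma~\ref{lem-mean}. Since $\eps\le\eps^\sigma$ and $\|X_s-\bar X_s\|\le d(s)$, we get
\begin{equation}\label{ineq-u}
u(t)\le C(1+t)\eps^\sigma+C\ell\int_0^td(s)\,ds .
\end{equation}
By \eqref{ineq-d} and \eqref{ineq-u}, the function $w=\sqrt\ell\,d+u$ satisfies
\[
w(t)\le C\sqrt\ell\,(1+t)\eps^\sigma+C\sqrt\ell\int_0^tw(s)\,ds .
\]
Gr\"onwall's lemma and the inequality $y\le e^y$ yield
\[
w(t)\le C\sqrt\ell\,(1+t)\,\eps^\sigma e^{C\sqrt\ell\,t}\le\eps^\sigma e^{2C(1+t)\sqrt\ell}.
\]
By \eqref{W2}, the Wasserstein distance is at most $w(t)$. This proves Theorem~\ref{thm-main}.\qed

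\subsection{Proof of Corollary~\ref{cor-bhk}}
Apply Theorem~\ref{thm-main} with $\gamma=\gamma_2$, so that $\sigma\ge\kappa/2>0$. The exponential factor in \eqref{rate} grows more slowly than every negative power of $\eps$, and $1/e<1/2$. Hence there is $\eps_0=\eps_0(C_0,\kappa,T)\in(0,1]$ such that, for $\eps\le\eps_0$ and $t\in[0,T]$,
\[
W_2\big(\fvp(t),\fvm_\eps(t)\big)\le\eps^{\kappa/e}\le\big((1+T)^2\eps^\kappa\big)^{\exp(-(1+T)^2)} .
\]
The last inequality holds because $\exp(-(1+T)^2)\le1/e$. This is \eqref{rate-bhk} with $C=1$.\qed

\end{document}
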